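\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\epi}{\hat{\pi}}
\newcommand{\din}{d_{\mathrm{in}}}
\newcommand{\dout}{d_{\mathrm{out}}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\Nin}{\mathcal{N}_{\mathrm{in}}}
\DeclareMathOperator{\E}{E}

\title{Single-Source Personalized PageRank with Absolute Error\\
from One Backward Push}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Personalized PageRank (PPR)} value $\pi(s,t)$ is the chance that a
random walk from $s$, stopped with probability $\alpha$ before each move, ends
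at $t$. Wei, Wen, and Yang (ICDT 2024) proved that, given $s$, all these values
can be estimated to absolute error $\eps$ with high probability in expected time
\begin{itemize}
\item $\tO(\sqrt m/\eps)$ on directed graphs with $m$ edges;
\item $\tO(\sqrt{\dmax}/\eps)$ on undirected graphs of maximum degree $\dmax$;
\item $\tO(n^{\gamma-1/2}/\eps)$ on $n$-node power-law graphs with exponent
$\gamma\in(\frac12,1)$.
\end{itemize}
We give a short proof of this theorem, including the instance-dependent bound
behind all three cases. The original algorithm runs a separately tuned Backward
Push from every candidate target. Ours runs one Backward Push, started from a
rough estimate of the answer, and then replays it in reverse order on a fresh
Monte Carlo estimate. The analysis needs one matrix identity and the Chernoff
bound. An appendix gives a direct proof of their companion result on
degree-normalized error.
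\end{abstract}

\section{Introduction}

Personalized PageRank~\cite{BP98} ranks the nodes of a graph by their proximity
to a source node. Wei, Wen, and Yang~\cite{WWY24} showed how to approximate the
entire PPR vector of a source, with the same absolute error at every node, in
time linear in the inverse error and sublinear in the graph size. This paper
reproves their theorem with a simpler algorithm and a shorter analysis.

\subsection{Problem Formulation}

Let $G=(V,E)$ have $n\ge2$ nodes and $m$ edges, with no parallel edges and all
out-degrees positive. An undirected edge can be traversed both ways. Fix
$\alpha\in(0,1)$. An \emph{$\alpha$-discounted walk} repeats the following: stop
with probability $\alpha$, and otherwise move to a uniformly random
out-neighbor. We write $\pi(s,t)$ for the probability that such a walk from $s$
stops at $t$. The two queries of~\cite{WWY24} are as follows.

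\begin{definition}[SSPPR-A query]
On input $s\in V$ and $\eps\in(0,1)$, output a vector $\epi$ with
$\max_t|\epi(t)-\pi(s,t)|\le\eps$.
\end{definition}

\begin{definition}[SSPPR-D query]
On input $s\in V$ and $\eps_d\in(0,1)$, for an undirected graph with degrees
$d(\cdot)$, output a vector $\epi$ with
$\max_t|\epi(t)-\pi(s,t)|/d(t)\le\eps_d$.
\end{definition}

Reading a degree or an entry of an in- or out-neighbor list takes constant time,
as do arithmetic and drawing a random number. Vectors, including the output, are
stored sparsely in hash tables. The notation $\tO$ hides factors
polylogarithmic in $n$.

\subsection{Prior Complexity Bounds}

For the SSPPR-A query, the Monte Carlo method~\cite{FRCS05} takes
$\tO(1/\eps^2)$ time and power iteration takes $O(m\log(1/\eps))$ time. The main
result of~\cite{WWY24} is the instance-dependent bound $\tO(\sqrt S/\eps)$,
where
\[
S=\sum_{t\in V}\pi(s,t)\sum_{v\in V}\pi(v,t)\,\din(v)
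\]
and $\din$ denotes in-degree. The three bounds in the abstract are its special
cases. The first of them also follows by running the faster of Monte Carlo and
power iteration, but that shortcut does not give the bound in terms of $S$.
More recently, Jiang, Liu, Luo, and Xiao~\cite{JLLX26} obtained $O(1/\eps^2)$
queries for constant failure probability, and a worst-case lower bound of
$\Omega(\min\{m,1/\eps^2\})$. We know of no proof of the $\tO(\sqrt S/\eps)$
bound other than the original one.

\subsection{Motivations}

The algorithm of~\cite{WWY24} keeps a separate threshold, reserve vector, and
residue vector for each candidate target. Its analysis imports the invariant and
the running time of Backward Push, bounds variances through negative
correlation, and amplifies the success probability by taking medians. It also
needs a case analysis to justify its search for the number of walks, and a
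fallback to power iteration in case its first phase fails. Our aim is a proof
that needs none of these steps.

\subsection{Our Results}

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,1)$, Algorithm~\ref{alg:main} answers the SSPPR-A query
with probability at least $1-1/n$ in expected time
\begin{equation}\label{eq:time}
O\!\left(\frac{\sqrt{S\log n}+\log n}{\alpha\,\eps}\right).
\end{equation}
For constant $\alpha$ this is $\tO(\sqrt S/\eps)$. Moreover:
\begin{enumerate}
\item[(a)] on directed graphs, $S\le m$;
\item[(b)] on undirected graphs, $S=\sum_t\pi(s,t)\,d(t)\le\dmax$;
\item[(c)] on power-law graphs (Assumption~\ref{ass:power}),
$S=\tO(n^{2\gamma-1})$.
\end{enumerate}
\end{theorem}

This contains all the SSPPR-A upper bounds of~\cite{WWY24}, with no
preprocessing and no additional assumptions. Theorem~\ref{thm:degree} recovers
their upper bounds for the SSPPR-D query.

\paragraph{Paper Organization.}
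Section~\ref{sec:related} credits the ideas we build on, and
Section~\ref{sec:tools} sets up the one identity we need.
Section~\ref{sec:alg} states the algorithm, and Section~\ref{sec:analysis}
proves Theorem~\ref{thm:main}. Appendix~\ref{app:chernoff} states the Chernoff
bound. Appendix~\ref{app:degree} treats the SSPPR-D query and is not used in the
main proof.

\section{Other Related Work}\label{sec:related}

Backward Push is due to Andersen et al.~\cite{ABCHMT08}; see also~\cite{LG13}.
Lofgren, Banerjee, and Goel~\cite{LBG16} combined it with random walks to
estimate a single PPR value, applying a Chernoff bound to the residues at the
endpoints of the walks. We use the same concentration argument.
From~\cite{WWY24} we keep the three phases, the idea that a rough estimate of
$\pi(s,t)$ should determine how much backward work $t$ receives, the geometric
search for the number of walks, and the derivation of the power-law case.

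Several other ingredients have precedents. Vial and Subramanian~\cite{VS17}
share work among many source--target pairs. Liao et al.~\cite{LLDCQW23} reduce
the variance of a Monte Carlo estimate by applying power iterations to it. Chen
et al.~\cite{CGZYS23} interpret Forward Push as a Gauss--Seidel method, and
Kwok, Wei, and Yang~\cite{KWY25} treat both push methods in a common
linear-algebraic framework. Running a linear computation in reverse to apply its
transpose is the classical transposition principle~\cite{BLS03}. What appears to
be new here is that one push sequence, started from a rough PPR vector and then
transposed, controls the error at all targets.

\section{Notations and Tools}\label{sec:tools}

\subsection{Notations}

Let $\dout(v)$ be the out-degree of $v$, let $\Nin(v)$ be its set of
in-neighbors, and let $e_v$ be its indicator column vector. Inequalities between
vectors are entrywise. Define $Q(u,v)=(1-\alpha)/\dout(u)$ if $(u,v)$ is an
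edge, and $Q(u,v)=0$ otherwise. The matrix with entries $\pi(u,v)$ is
\[
\Pi=\alpha\sum_{k\ge0}Q^k,\qquad\text{so that}\qquad \Pi Q=\Pi-\alpha I .
\]
We use two row vectors: the answer $\pi_s=e_s^{\top}\Pi$, and $D=\din\Pi$, where
$\din$ is the row vector of in-degrees. Thus $S=\sum_t\pi(s,t)D(t)$. A
\emph{Monte Carlo estimate with $N$ walks} is the empirical distribution of the
endpoints of $N$ independent $\alpha$-discounted walks from $s$. It costs
$O(N/\alpha)$ expected time.

\subsection{Backward Push}

Let $B_v$ be the identity matrix with its column $v$ replaced by column $v$ of
$Q$. This nonnegative matrix can be applied from either side by scanning the
$\din(v)$ edges into $v$.
\begin{itemize}
\item For a column vector $r$, the map $r\mapsto B_vr$ is the usual
\emph{push at $v$}. It removes the amount $\rho=r(v)$ from $v$, and then adds
$(1-\alpha)\rho/\dout(u)$ to $r(u)$ for each $u\in\Nin(v)$.
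\item For a row vector $x$, the map $x\mapsto xB_v$ replaces $x(v)$ by $(xQ)(v)$
and leaves the other entries alone.
\end{itemize}
Since $\Pi Q=\Pi-\alpha I$, the second description shows that every row vector
$\sigma$ satisfies
\begin{equation}\label{eq:key}
(\sigma\Pi)B_v=\sigma\Pi-\alpha\,\sigma(v)\,e_v^{\top}.
\end{equation}
Taking $\sigma=e_s^{\top}$ will give correctness, and taking $\sigma=\din$ will
give the running time.

\subsection{Power-Law Assumption}

Only part (c) of Theorem~\ref{thm:main} uses the following hypothesis, which is
implied by the power-law hypotheses of~\cite{WWY24}.

\begin{assumption}\label{ass:power}
We have $m=\tO(n)$, and for a constant $\gamma\in(\frac12,1)$ the $i$-th largest
entry of each row of $\Pi$ is $O(i^{-\gamma}n^{\gamma-1})$.
\end{assumption}

This is an idealization: as $\pi(v,v)\ge\alpha$, it can hold literally only when
$\alpha=O(n^{\gamma-1})$. Our proof does not exploit this. Both
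\eqref{eq:time} and the deduction of (c) are valid for every $\alpha$.

\section{Our Algorithm for the SSPPR-A Query}\label{sec:alg}

\subsection{High-Level Ideas}

Suppose that pushing from $e_t$ leaves the residue vector $r_t$. The estimator
of~\cite{LBG16} averages $r_t$ over the endpoints of $N$ walks, and its variance
is at most $\pi(s,t)\max_vr_t(v)/N$. So we want $r_t(v)\,\pi(s,t)$ to be at most
some $\tau\approx\eps^2N$ for every pair $v,t$.

Let all targets share one sequence of pushes. The vectors $r_t$ are then the
columns of a single nonnegative matrix $B$. If $p$ is a rough estimate of
$\pi_s$, all the conditions $B(v,t)\,p(t)\le\tau$ follow from the one condition
that $Bp$ has no entry above $\tau$. This is exactly the stopping rule of
Backward Push started from $p$.

We never compute $B$. The averages for all targets form the vector $x_0B$, where
$x_0$ is a Monte Carlo estimate, and this product is evaluated by traversing the
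push sequence in reverse.

\subsection{Main Algorithm}

\begin{algorithm}\label{alg:main}
Let $L=12\ln(4n^2)$ and $M=\lceil L/\eps\rceil$.
\begin{enumerate}
\item[I.] Let $p$ be a Monte Carlo estimate with $M$ walks, written as a column
vector.

\item[II.] For $N=M,2M,4M,\dots$, make the following attempt. Set
$\tau=\eps^2N/L$ and $r=p$, and while some node $v$ has $r(v)>\tau$, push at
$v$. Abandon the attempt as soon as it has scanned more than $N/\alpha$ edges.
Stop at the first attempt that finishes, and keep its $N$, its $\tau$, and its
sequence of pushed nodes $v_1,\dots,v_k$ (repetitions included).

\item[III.] Let $x$ be a fresh Monte Carlo estimate with $N$ walks, written as a
row vector. For $v=v_k,v_{k-1},\dots,v_1$, in this order, set
\begin{equation}\label{eq:update}
x(v)\;\gets\;\alpha\,e_s(v)+(1-\alpha)\sum_{u\in\Nin(v)}\frac{x(u)}{\dout(u)} .
\end{equation}
Return $\epi(t)=x(t)$ if $p(t)>\eps/2$, and $\epi(t)=0$ otherwise.
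\end{enumerate}
\end{algorithm}

\section{Analyses for the SSPPR-A Query}\label{sec:analysis}

\subsection*{Correctness Analysis}

The first lemma expresses the error at $t$ as the deviation of an average of
small independent terms.

\begin{lemma}\label{lem:replay}
Fix the outcome of Phases I and II, and a node $t$ with $p(t)>0$. At the end of
Phase III,
\[
x(t)-\pi(s,t)=\frac1N\sum_{i=1}^NX_i-\mu ,
\]
where the $X_i$ are i.i.d., lie in $[0,\tau/p(t)]$, and have mean
$\mu\le\pi(s,t)$.
\end{lemma}

\begin{proof}
Let $B=B_{v_k}\cdots B_{v_1}$. Phase II ends with $r=Bp$. As $B$ and $p$ are
nonnegative,
\[
0\le B(v,t)\,p(t)\le r(v)\le\tau\qquad\text{for all }v\in V .
\]
Update \eqref{eq:update} is the map $x\mapsto xB_v+\alpha\,e_s(v)\,e_v^{\top}$.
By \eqref{eq:key} with $\sigma=e_s^{\top}$, it fixes $\pi_s$, so it multiplies
$x-\pi_s$ on the right by $B_v$. The updates run from $v_k$ down to $v_1$.
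Hence, if $x_0$ is the initial value of $x$, the final value satisfies
\[
x-\pi_s=(x_0-\pi_s)B .
\]
Coordinate $t$ of this equation is the claimed formula, with $X_i=B(w_i,t)$ for
the endpoint $w_i$ of the $i$-th walk, and $\mu=(\pi_sB)(t)=\E X_i$. Finally,
\eqref{eq:key} gives $\pi_sB_v\le\pi_s$ for every $v$. These matrices are
nonnegative, so $\pi_sB\le\pi_s$.
\end{proof}

\begin{lemma}\label{lem:correct}
With probability at least $1-1/n$, the output satisfies
$|\epi(t)-\pi(s,t)|\le\eps$ for all $t$.
\end{lemma}

\begin{proof}
If $\pi(s,t)>\eps$, the Chernoff bound (Theorem~\ref{thm:chernoff} with $R=1$,
$U=\pi(s,t)$, $\delta=U/2$) shows that $p(t)<\pi(s,t)/2$ has probability at most
$2e^{-M\eps/12}\le1/(2n^2)$. So with probability at least $1-1/(2n)$,
\[
\pi(s,t)\le\max\{\eps,\,2p(t)\}\qquad\text{for all }t\in V .
\]
Fix any outcome of Phases I and II with this property. If $p(t)\le\eps/2$, then
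$\pi(s,t)\le\eps$ and the answer $0$ is correct. Otherwise $U=2p(t)$ is at least
both $\eps$ and $\pi(s,t)$. Lemma~\ref{lem:replay} and the Chernoff bound with
$R=\tau/p(t)$ and $\delta=\eps$ give
\[
\Pr\big[\,|x(t)-\pi(s,t)|\ge\eps\,\big]
\le2\exp\!\Big(-\frac{N\eps^2}{6\tau}\Big)=2e^{-L/6}\le\frac1{2n^2}.
\]
A union bound over $t$ finishes the proof.
\end{proof}

\subsection*{Complexity Analysis}

\begin{lemma}\label{lem:time}
The expected running time of Algorithm~\ref{alg:main} is bounded by
\eqref{eq:time}.
\end{lemma}

\begin{proof}
Fix any outcome $p$ of Phase I. During an attempt, the number $Dr$ is
nonnegative and starts at $\Phi=Dp$. By \eqref{eq:key} with $\sigma=\din$, a
push at $v$ lowers it by $\alpha\,\din(v)\,r(v)$, which is at least $\alpha\tau$
per scanned edge. So an attempt scans at most
$\Phi/(\alpha\tau)=\Phi L/(\alpha\eps^2N)$ edges, and it is not abandoned if
$N\ge\sqrt{\Phi L}/\eps$. The final $N$ therefore satisfies
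\[
N\le M+2\sqrt{\Phi L}/\eps .
\]
Each push removes a positive entry that came from $p$ or from an edge scan, so
an attempt makes at most $M$ more pushes than scans. Keeping the nodes with
$r(v)>\tau$ in a queue, an attempt with parameter $N$ thus takes $O(N/\alpha)$
time. These costs grow geometrically, and Phase III scans the same edges as the
last attempt. Including the walks, the expected total time is $O(\E[N]/\alpha)$
for the final $N$. Since $\E[p(t)]=\pi(s,t)$, we have $\E\Phi=S$, and Jensen's
inequality gives $\E N\le M+2\sqrt{SL}/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:correct} and~\ref{lem:time}, it remains to estimate $S$. With
probability $1-\alpha$ a walk moves at least once, and it then stops at a node
$t$ with $D(t)\ge\alpha\,\din(t)\ge\alpha$. Thus $S\ge\alpha(1-\alpha)$, and
\eqref{eq:time} is $\tO(\sqrt S/\eps)$ for constant $\alpha$.

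(a) Every $t$ has $D(t)\le\sum_v\din(v)=m$.

(b) The degree vector satisfies $dQ=(1-\alpha)d$, so $D=d\,\Pi=d$.

(c) Each row of $\Pi$ has squared Euclidean norm
$O(n^{2\gamma-2}\sum_ii^{-2\gamma})=O(n^{2\gamma-2})$. By Cauchy--Schwarz,
\[
S=\sum_v\din(v)\sum_t\pi(s,t)\,\pi(v,t)=O(m\,n^{2\gamma-2})
=\tO(n^{2\gamma-1}).\qedhere
\]
\end{proof}

\paragraph{Remark.}
As in~\cite{WWY24}, the source may be any probability distribution $\sigma$ that
can be sampled and evaluated in constant time. Start the walks from $\sigma$ and
replace $e_s^{\top}$ by $\sigma$ throughout.

\appendix

\section{Chernoff Bound}\label{app:chernoff}

\begin{theorem}\label{thm:chernoff}
Let $\bar X$ be the average of $N$ i.i.d.\ random variables in $[0,R]$ with mean
$\mu$. If $\mu\le U$ and $0<\delta\le U$, then
\[
\Pr\big[\,|\bar X-\mu|\ge\delta\,\big]
\le2\exp\!\Big(-\frac{N\delta^2}{3RU}\Big).
\]
\end{theorem}

This follows from the standard bound
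$2\exp\big(-N\delta^2/(2R(\mu+\delta/3))\big)$, see~\cite{CL06}, because
$2(\mu+\delta/3)\le3U$.

\section{The SSPPR-D Query}\label{app:degree}

For this query, \cite{WWY24} uses the Randomized Backward Search (RBS) of Wang
et al.~\cite{WWGWH20} as a black box for Phase I, and then runs its other two
phases. RBS needs $O(m)$ preprocessing to sort each adjacency list by
nondecreasing degree, and we assume the same.

In fact the other two phases can be dropped, since the additive-error variant of
RBS already suffices on undirected graphs. The algorithm below is that variant,
with thresholds that shrink from level to level so that no truncation is needed.
The rounding rule is due to~\cite{WWGWH20}; we analyze it from scratch.

\begin{theorem}\label{thm:degree}
Let $\alpha$ be constant and $Y=\sum_t\pi(s,t)/d(t)$. The SSPPR-D query can be
answered with probability at least $1-1/n$ in expected time
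$O\big((1+\sqrt Y/\eps_d)\log n\big)$. If $s$ is drawn with probability
$d(s)/(2m)$, the expected time is $O\big((1+\sqrt{n/m}/\eps_d)\log n\big)$.
\end{theorem}

\begin{proof}
Put $f_k(u)=\alpha Q^k(s,u)$ and $y_k(u)=f_k(u)/d(u)$. We must estimate
$y=\sum_{k\ge0}y_k$ to within $\eps_d$ in each entry. The graph is undirected,
so $f_k(u)=(1-\alpha)\sum_{v\sim u}y_{k-1}(v)$. As column vectors, this says
$y_k=Qy_{k-1}$.

\emph{One trial.} Let $\theta=\alpha\eps_d/4$ and $z_0=y_0=\alpha e_s/d(s)$. For
$k=1,2,\dots$, build $z_k$ from zero as follows. Each $v$ with $z_{k-1}(v)>0$
draws an independent uniform $\rho\in(0,1]$. For each neighbor $u$ of $v$, let
\[
a=\frac{(1-\alpha)\,z_{k-1}(v)}{d(u)},\qquad b=\frac{\theta}{k^2\sqrt{d(u)}},
\]
and add $\max\{a,b\}$ to $z_k(u)$ if $\rho\le a/b$. Stop when $z_k=0$, and
output $z=\sum_kz_k$. Given $z_{k-1}$, the contribution of $v$ to $u$ has mean
$a$ and variance at most $b^2$, and it is nonzero with probability at most
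$a/b$. Contributions from different nodes $v$ are independent. Hence $z_k(u)$
has conditional mean $(Qz_{k-1})(u)$ and conditional variance at most
$d(u)b^2=\theta^2/k^4$. In particular, $\E z_k=y_k$.

\emph{Time.} The ratio $a/b$ is nonincreasing along the adjacency list of $v$,
so the scan stops at the first neighbor that receives nothing. Each pair $(v,k)$
with $k\ge1$ and $z_k(v)>0$ has received a contribution. So a trial costs $O(1)$
plus $O(1)$ per nonzero contribution. Summing $\E[a/b]$ and applying
Cauchy--Schwarz bounds the expected number of nonzero contributions by
\[
\sum_{k\ge1}\sum_u\frac{k^2\sqrt{d(u)}}{\theta}\,y_k(u)
=\frac1\theta\sum_{k\ge1}\sum_u\frac{k^2f_k(u)}{\sqrt{d(u)}}
\le\frac1\theta\Big(\sum_{k\ge1}k^4\alpha(1-\alpha)^k\Big)^{1/2}\sqrt Y
=O\Big(\frac{\sqrt Y}{\eps_d}\Big).
\]
In particular, the trial stops almost surely.

\emph{Error.} For a random vector $w$, let
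$\|w\|=\max_u(\E[w(u)^2])^{1/2}$. This is a norm, and
$\|Qw\|\le(1-\alpha)\|w\|$ because $Q$ is nonnegative with row sums $1-\alpha$.
Writing $z_k-y_k=Q(z_{k-1}-y_{k-1})+(z_k-Qz_{k-1})$ gives
\[
\|z_k-y_k\|\le(1-\alpha)\|z_{k-1}-y_{k-1}\|+\theta/k^2 .
\]
Summing over $k$, we get
$\|z-y\|\le(\theta/\alpha)\sum_{k\ge1}k^{-2}\le\eps_d/2$. By Markov's
inequality, each $t$ has $|z(t)-y(t)|>\eps_d$ with probability at most $1/4$.

Run $K$ independent trials, where $K$ is the least odd integer with
$K\ge16\ln n$, and return $d(t)$ times the median of the values $z(t)$. Only
entries that are nonzero in most trials need a median computation, so this step
takes time linear in the total output of the trials. By Hoeffding's inequality,
a given median errs by more than $\eps_d$ with probability at most
$e^{-K/8}\le n^{-2}$. A union bound proves the first claim.

For the second claim, $d\,\Pi=d$ gives
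$\sum_s\frac{d(s)}{2m}\sum_t\frac{\pi(s,t)}{d(t)}=\frac n{2m}$. By Jensen's
inequality, the mean of $\sqrt Y$ is at most $\sqrt{n/(2m)}$.
\end{proof}

\end{document}
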